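\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\famF}{\mathcal{F}}
\newcommand{\famA}{\mathcal{A}}
\newcommand{\famI}{\mathcal{I}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Conflict-Free Coloring of Curves That Cross a Fixed Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a graph is conflict-free (CF) if every non-isolated vertex sees some color exactly once among its neighbors. Intersection graphs of $n$ curves may need $\Omega(\sqrt n)$ colors, even if any two curves meet at most once, and even if every curve meets a fixed line exactly twice. Keller, Rok and Smorodinsky suggested that a much better bound may hold when both kinds of intersections are bounded. We confirm this and find the exact order of magnitude.

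(i) For every fixed $t$, if any two of $n$ curves share at most $t$ points, and each meets a fixed line or curve in at least one and at most $t$ points, then their intersection graph has a CF-coloring with $O(\log n)$ colors. This is tight for every $t\ge 1$.

(ii) The regions above $n$ continuous functions, any two of which agree at most $t$ times, have a CF-coloring with $O(\log n)$ colors. These regions may have superlinear union complexity, and the previous bound contained the corresponding Davenport--Schinzel factor.

Both results rest on a strategy for a deletion game played on a growing Davenport--Schinzel sequence.
\end{abstract}

\section{Introduction}

\subsection{Background}

\paragraph{Conflict-free coloring of hypergraphs.}
\begin{definition}
A coloring of the vertices of a hypergraph by positive integers is \emph{conflict-free} (a \emph{CF-coloring}) if in every non-empty hyperedge some color occurs exactly once. It is a \emph{unique-maximum coloring} if in every non-empty hyperedge the largest color occurs exactly once.
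\end{definition}

The notion goes back to Even, Lotker, Ron and Smorodinsky~\cite{ELRS}, who used it to model frequency assignment; see the survey~\cite{survey}. Most upper bounds come from one scheme~\cite{ELRS,HS,Smo}. One finds a large set of vertices that contains no hyperedge of size at least two, gives it a new color, deletes it from all hyperedges, and repeats. If a constant fraction of the vertices can be deleted each time, then $O(\log n)$ colors suffice.

For the hypergraph whose vertices are planar regions and whose hyperedges are given by points, this fraction is controlled through the union complexity. If the union of any $m\le n$ regions has complexity at most $m\beta(n)$, the scheme uses $O(\beta(n)\log n)$ colors~\cite{HS,Smo}. Thus it gives a logarithmic bound when the union complexity is linear.

\paragraph{Conflict-free coloring of graphs.}
A \emph{CF-coloring of a graph} is a CF-coloring of the hypergraph of its punctured (that is, open) neighborhoods. The least number of colors in such a coloring is the \emph{CF-chromatic number} of the graph. It is $O(\sqrt n)$ for all graphs on $n$ vertices~\cite{Chei,PT}, and $O(\log n)$ for intersection graphs of pseudo-discs~\cite{KS}.

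\paragraph{String graphs.}
Intersection graphs of curves in the plane are called \emph{string graphs}. Their chromatic number is not bounded in terms of their clique number~\cite{Pawlik}. Rok and Walczak~\cite{RW} proved that it is so bounded when each curve crosses a fixed curve at least once and a bounded number of times.

Keller, Rok and Smorodinsky~\cite{KRS} looked for an analogue of this theorem for CF-coloring. They proved a tight bound of $\Theta(\log n)$ for circle graphs, and bounds of $\Omega(\log n)$ and $O(\log^3 n)$ for grounded L-shapes. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} improved the last bound to $O(\log^2 n)$. It was also shown in~\cite{KRS} that the literal analogue fails: interval filaments, which meet a line twice, may need $\Omega(\sqrt n)$ colors. Some pairs of curves in that example meet many times. Accordingly, \cite{KRS} ends by proposing to bound both the number of intersections with a fixed line and the number of intersections of each pair of curves.

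\subsection{Our results}

\subsubsection{CF-coloring of curves that cross a fixed curve}

A \emph{curve} is a simple arc or a simple closed curve in the plane.

\begin{definition}
A finite family $\famF$ of curves is \emph{$t$-anchored} if any two of its curves share at most $t$ points, and there is a \emph{ground} that meets each of its curves in at least one and at most $t$ points. The ground may be a line, a curve, or any finite connected plane graph.
\end{definition}

Our main result settles the problem of~\cite{KRS}.

\begin{theorem}\label{thm:main}
For every fixed $t\ge1$, the maximum CF-chromatic number of the intersection graph of a $t$-anchored family of at most $n$ curves is $\Theta(\log n)$.
\end{theorem}

Neither bound in the definition can be omitted, since interval filaments and arbitrary L-shapes may both need $\Omega(\sqrt n)$ colors~\cite{KRS}. The case $t=1$ already closes the gap for grounded L-shapes. The freedom in choosing the ground also gives results for families that come with no line. A \emph{frame} is the boundary of an axis-parallel rectangle.

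\begin{corollary}\label{cor:size}
Fix $R\ge1$. Consider $n$ segments, circles, L-shapes or frames, with diameters in $[1,R]$, any two of which share finitely many points. Their intersection graph has CF-chromatic number $O(\log n)$.
\end{corollary}

\subsubsection{CF-coloring beyond linear union complexity}

The main difficulty in Theorem~\ref{thm:main} is already present for the regions above $n$ continuous functions that pairwise agree at most $t$ times. Their union complexity can be as large as $\lambda_t(n)$, the maximum length of a Davenport--Schinzel sequence of order $t$, which is superlinear for $t\ge3$~\cite{HartSharir,SA}. So there may be superlinearly many hyperedges of size two, and the usual analysis gives $O\bigl(\frac{\lambda_t(n)}{n}\log n\bigr)$ colors. We show that the extra factor is not needed.

\begin{theorem}\label{thm:orders}
Fix $t\ge 1$. Let $\prec_1,\dots,\prec_m$ be a sequence of linear orders on a set of $n$ elements, along which each pair changes its relative order at most $t$ times. Then the hypergraph of all prefixes of these orders has a unique-maximum coloring with $O(\log n)$ colors.

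In particular, the same bound holds for the hypergraph that the points of the plane define on the regions above $n$ continuous functions, any two of which agree at most $t$ times.
\end{theorem}

This is tight even for lines. Indeed, the regions above $n$ tangents of a concave parabola realize all intervals of an $n$-element ordered set, and these require $\lfloor\log_2 n\rfloor+1$ colors~\cite{survey}.

Our proof still deletes one set per color, but it does not try to delete a constant fraction of the vertices each time. It splits the vertices into classes of linear complexity, gives the classes geometrically separated weights, and deletes a constant fraction of the weight. Deletions expose new parts of the arrangement, so the classes have to be rebuilt, which raises the weights. We rebuild on a hierarchy of time scales so that the total cost is a constant factor in the number of colors. (Exponential weights were used for a different purpose, list CF-coloring, in~\cite{CSS}.)

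Table~\ref{tab:results} compares our bounds with the best published ones that we know.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Class & Previous upper bound & New bound & Source\\
\hline
Grounded L-shapes & $O(\log^2 n)$ \cite{AKP} & $\Theta(\log n)$ & Thm.~\ref{thm:main}\\
$t$-anchored curves & $O(\sqrt n)$ \cite{Chei,PT} & $\Theta(\log n)$ & Thm.~\ref{thm:main}\\
Segments of comparable length & $O(\sqrt n)$ \cite{Chei,PT} & $O(\log n)$ & Cor.~\ref{cor:size}\\
Regions above functions & $O\bigl(\frac{\lambda_t(n)}{n}\log n\bigr)$ \cite{HS,Smo} & $\Theta(\log n)$ & Thm.~\ref{thm:orders}\\
\hline
\end{tabular}
\caption{Worst-case number of colors for $n$ objects and fixed $t$. The first three rows concern neighborhoods in the intersection graph, and the last row concerns points.}
\label{tab:results}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects tools on sequences and curves. Section~\ref{sec:game} solves the deletion game and proves Theorem~\ref{thm:orders}. Section~\ref{sec:curves} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:size}. Section~\ref{sec:discussion} lists some remaining questions.

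\section{Preliminaries}\label{sec:prelim}

All logarithms are to base $2$, and in asymptotic statements $n\ge2$.

\mn\textbf{Words and runs.}
A \emph{word} is a finite sequence of \emph{letters}, each of which is an occurrence of a \emph{symbol}. A \emph{run} is a maximal stretch of consecutive letters with the same symbol. We write $\rho(w)$ for the number of runs of $w$, and $w[S]$ for the subsequence formed by the letters whose symbols lie in $S$. Passing to a subsequence does not increase $\rho$.

A word $w$ is \emph{$s$-simple} if $\rho(w[\{f,g\}])\le s$ for all symbols $f\neq g$. Equivalently, it has no alternation $f\,g\,f\,g\cdots$ of length greater than $s$. An $s$-simple word with $k\ge1$ symbols satisfies
\begin{equation}\label{eq:DS}
\rho(w)\le sk^2\qquad\text{and}\qquad \rho(w)\le c_s\,k\log(2k),
\end{equation}
where $c_s$ depends only on $s$. The first bound holds because each pair of symbols accounts for at most $s-1$ boundaries between runs. The second is a weak form of the classical bounds on Davenport--Schinzel sequences~\cite{Sze,SA}.

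\mn\textbf{Overlaying words.}
We use a crude version of Har-Peled's combination lemma~\cite{HP}.

\begin{lemma}\label{lem:overlay}
If the letters of an $s$-simple word $w$ are partitioned into subsequences $w_1,\dots,w_k$, then $\rho(w)\le sk^2\sum_i\rho(w_i)$.
\end{lemma}

\begin{proof}
Cut $w$ just before the first letter of every run of every $w_i$. This gives $\sum_i\rho(w_i)$ pieces. Each piece meets at most one run of each $w_i$, so it has at most $k$ symbols. Apply~\eqref{eq:DS} to each piece.
\end{proof}

\mn\textbf{Symbols that occur in many blocks.}
The next lemma is an easy case of Nivasch's bounds for almost-Davenport--Schinzel sequences~\cite{Niv}.

\begin{lemma}\label{lem:blocks}
If an $s$-simple word is cut into $m\ge1$ consecutive, possibly empty, blocks, then at most $2m(\log 2m)^{s-1}$ symbols occur in $2^{s-1}$ or more blocks.
\end{lemma}

\begin{proof}
Let $\psi_s(h)$ be the maximum number of such symbols for $m=2^h$. As we may add empty blocks, it suffices to show $\psi_s(h)\le 2^hh^{s-1}$, where $0^0=1$. We have $\psi_1(h)\le1$, and $\psi_s(0)=0$ for $s\ge2$.

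Let $s\ge2$ and $h\ge1$, and split the blocks into two halves. At most $2\psi_s(h-1)$ of the counted symbols occur in only one half. Each of the others occurs in at least $2^{s-2}$ blocks of some half. Each half is $(s-1)$-simple when restricted to symbols that occur in both halves, since any alternation in it can be extended in the other half. Hence
\[
\psi_s(h)\le 2\psi_s(h-1)+2\psi_{s-1}(h-1)\le 2^h(h-1)^{s-2}h\le 2^hh^{s-1}.\qedhere
\]
\end{proof}

\mn\textbf{Normal form.}
A $t$-anchored family is in \emph{normal form} if its curves are arcs, its ground is a horizontal line $\ell$, every common point of a curve and $\ell$ is a proper crossing, and no point of $\ell$ lies on two curves.

\begin{lemma}\label{lem:normal}
Every $t$-anchored family has the same intersection graph as some $2t$-anchored family in normal form.
\end{lemma}

\begin{proof}
If the ground is a line, replace it by a long segment. Open each closed curve by removing a short subarc that meets nothing else. The curves and the ground together form a finite plane graph, which we redraw with polygonal edges. Remove short subarcs that avoid all curves from the cycles of the ground, until the ground is a tree.

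The boundary $\sigma$ of a sufficiently thin neighborhood of this tree is a simple closed curve. Each common point of a curve with the tree gives one or two proper crossings of that curve with $\sigma$. The curves have no other points on $\sigma$, and no two of them meet on $\sigma$. Finally, apply a homeomorphism of the sphere that takes $\sigma$ to $\ell\cup\{\infty\}$, where the point sent to $\infty$ lies on no curve.
\end{proof}

In normal form, $\ell$ cuts each curve into at most $t+1$ subarcs, called its \emph{parts}. Each part lies in the closed upper or lower half-plane. It has one or two endpoints on $\ell$, called its \emph{feet}, and we fix one of them as its \emph{base}. Two parts of one curve in the same half-plane are disjoint.

Two pairs of points of $\ell$ \emph{interlace} if the four points are distinct and the pairs alternate along $\ell$. We use the standard fact that two path-connected subsets of a closed half-plane bounded by $\ell$ intersect if they contain interlacing pairs.

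\mn\textbf{A planarity lemma.}
The proof of the last lemma is a sampling argument in the style of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:planar}
Let $\ell$ be partitioned into $N$ intervals, some of which may be single points. Consider pairwise disjoint arcs, each with both endpoints on $\ell$ and at most $t$ points on $\ell$ in total. Then at most $3\cdot2^tN$ pairs of distinct intervals contain the two endpoints of an arc.
\end{lemma}

\begin{proof}
Keep one arc for each such pair. Select each interval independently with probability $1/2$. Call an arc good if, of the intervals it meets, exactly the two containing its endpoints are selected. This has probability at least $2^{-t}$. Shorten each good arc so that it joins these two intervals and meets them only at its ends. Contracting the selected intervals now gives a simple plane graph whose edges are the good arcs. So there are at most $3N$ good arcs, and the lemma follows by taking expectations.
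\end{proof}

\section{CF-coloring beyond linear complexity}\label{sec:game}

\subsection{A deletion game}

Fix integers $s\ge2$ and $\kappa\ge1$. The \emph{$(s,\kappa)$-game} is played by a player and an adversary on $n$ symbols, all of which are initially \emph{live}. The position consists of a graph $\Gamma$ on the live symbols and a word $w$ in the live symbols. The letters of $w$ sit at distinct points of $\mathbb{R}$, are read from left to right, and never move. Initially there are no edges and no letters.

In each round, the adversary first adds finitely many edges and letters, in such a way that afterwards:
\begin{itemize}
\item[(G1)] the word $w$ is $s$-simple;
\item[(G2)] every set $S$ of live symbols spans at most $\kappa\,\rho(w[S])$ edges of $\Gamma$.
\end{itemize}
Then the player deletes an independent set of $\Gamma$, together with its letters and incident edges.

\begin{theorem}\label{thm:game}
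For fixed $s$ and $\kappa$, the player can delete all symbols within $O(\log n)$ rounds.
\end{theorem}

In this subsection all constants depend only on $s$ and $\kappa$. The proof has three steps.

\mn\textbf{Step 1: Playing on many classes at once.}
Put $\theta=8s$. The following lemma allows any number of classes, provided that each has linearly many runs.

\begin{lemma}\label{lem:step}
Suppose that the player is about to move. Let $C\ge1$, and let $Q_0,Q_1,\dots$ be disjoint sets of live symbols with $\rho(w[Q_i])\le C|Q_i|$ for all $i$. Give each symbol of $Q_i$ weight $\theta^i$, and let $W$ be the total weight. Then $\bigcup_iQ_i$ contains an independent set of weight at least $W/(32\kappa sC)$.
\end{lemma}

\begin{proof}
Let $S_i=Q_i\cup Q_{i+1}\cup\cdots$ and $R_i=\rho(w[S_i])$. By Lemma~\ref{lem:overlay},
\[
R_i\le 4s\,(C|Q_i|+R_{i+1}).
\]
Multiplying by $\theta^i$ and summing, we see that $\Sigma=\sum_{i\ge0}\theta^iR_i$ satisfies $\Sigma\le4sCW+\Sigma/2$. Hence $\Sigma\le8sCW$.

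Define the cost of an edge inside $S_0$ as the smaller of the weights of its ends. By (G2), the total cost is at most $\kappa\Sigma\le\Delta W$, where $\Delta=8\kappa sC$. Pick each symbol of $S_0$ independently with probability $p=1/(2\Delta)$. For every edge with both ends picked, discard an end of minimum weight. The result is independent, and its expected weight is at least $pW-p^2\Delta W=W/(4\Delta)$.
\end{proof}

\mn\textbf{Step 2: Layouts and scales.}
To obtain classes with linearly many runs, we confine each symbol to a bounded number of intervals, each shared with few other symbols. Put $D=2^s$.

\begin{definition}
A \emph{layout of width $B$} for a set $Q$ of symbols is a possibly empty list of \emph{tracks}. Each track $a$ has a \emph{budget} $s_a\in\{1,\dots,s\}$, and assigns to every $f\in Q$ an interval $J_a(f)\subseteq\mathbb{R}$, called a \emph{window} of $f$. We require:
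\begin{itemize}
\item[(L1)] Two windows of the same track are equal or disjoint, and the track assigns each window to at most $B$ symbols.
\item[(L2)] If $f\ne g$ and $J_a(f)=J_a(g)$, then the letters of $f$ and $g$ in this window form an $s_a$-simple word, now and in every continuation of the game.
\item[(L3)] $\sum_a D^{s_a}\le D^s$.
\end{itemize}
A symbol of $Q$ is \emph{intact} if it is live and all its letters lie in the union of its windows.
\end{definition}

By (L3), a layout has at most $D^s$ tracks. A live symbol never loses a letter, so a symbol that stops being intact never becomes intact again.

Put $K=D^{D^s}$, and let $g_0$ be a sufficiently large constant multiple of $K$. Define
\[
g_{j+1}=g_j^2,\qquad B_j=4^{\,g_{j+1}},\qquad M_0=1,\qquad M_{j+1}=Kg_j\qquad(j\ge0).
\]
Then $M_j$ divides $g_j$, and hence also $M_{j+1}$.

A \emph{$j$-configuration} is a collection of disjoint sets of live symbols, called \emph{classes}, each equipped with a layout of width $B_j$ and a \emph{label}. The labels are distinct non-negative multiples of $M_j$. A symbol in a class with label $L$ has weight $\theta^{L}$.

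\begin{proposition}\label{prop:thin}
There are integers $T_j=O(g_j)$, $j\ge0$, with the following property. Given a $j$-configuration of total weight $W$ between two rounds, the player can ensure that after $T_j$ more rounds its intact symbols have total weight at most $2^{-g_j}W$.
\end{proposition}

We prove the proposition after Step~3.

\mn\textbf{Step 3: Finishing the game.}
Let $j\ge 0$ be minimal with $B_j\ge n$. If $j\ge1$ then $4^{g_j}=B_{j-1}<n$, so in all cases $g_j=O(\log n)$. Put all live symbols into one class with label $0$. Give it a single track, with budget $s$, that assigns the window $\mathbb{R}$ to every symbol. This is a $j$-configuration in which every live symbol stays intact. By Proposition~\ref{prop:thin}, the player divides the number of live symbols by at least $2^{g_j}$ in $O(g_j)$ rounds. After $\lfloor(\log n)/g_j\rfloor+1$ repetitions no symbol is left. This takes $O(\log n+g_j)=O(\log n)$ rounds, and Theorem~\ref{thm:game} follows.

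\begin{proof}[Proof of Proposition~\ref{prop:thin}]
We use induction on $j$.

\mn\emph{The case $j=0$.}
When the player is about to move, let $Q$ be the set of intact symbols of one class. Assign each letter of a symbol $f\in Q$ to some track $a$ such that $J_a(f)$ contains it. A window of a track that belongs to $k\le B_0$ symbols of $Q$ contributes at most $sk^2\le sB_0k$ runs to the subsequence assigned to this track. So this subsequence has at most $sB_0|Q|$ runs. By Lemma~\ref{lem:overlay},
\[
\rho(w[Q])\le s^2D^{3s}B_0|Q|.
\]
By Lemma~\ref{lem:step}, the player can delete a constant fraction of the intact weight in every round. A constant number $T_0$ of rounds therefore suffices.

\mn\emph{The induction step.}
Let $j\ge1$, and write $g=g_{j-1}$. Thus $g_j=g^2$, $M_j=Kg$, $B_{j-1}=4^{g^2}$ and $B_j=4^{g^4}$. Put $\gamma=\lceil K\log\theta\rceil+2$. The play consists of $k=g+\gamma$ \emph{phases} of $T_{j-1}$ rounds each. There are \emph{checkpoints} $0,1,\dots,k$, one before each phase and one after the last.

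\mn\emph{Cutting the windows.}
Consider a class, one of its tracks, and a window $J$ of this track. Let $w_J$ be the word formed by the letters in $J$ of the live symbols to which the track assigns $J$. At each checkpoint, we cut $J$ after every $B_{j-1}$-th run of the current word $w_J$, except after its last run. Earlier cuts are kept. The cuts divide $J$ into disjoint intervals, called \emph{blocks}. At a checkpoint, each block contains letters of at most $B_{j-1}$ symbols of $w_J$. If the track has budget $1$, then $w_J$ never has two different symbols, so $J$ is never cut.

For a live symbol $f$ of the class, let $q_a(f)$ be the number of blocks of $J_a(f)$ that contain a letter of $f$. The vector $(q_a(f))_a$ is the \emph{type} of $f$. No coordinate of it decreases with time. Call $f$ \emph{scattered} if some $q_a(f)\ge D$, and \emph{active} if it is intact and not scattered. A symbol that is active at some checkpoint was active at all earlier ones.

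\mn\emph{The refined configuration.}
At each checkpoint, after cutting, we form a $(j-1)$-configuration on the active symbols. We divide each class into subclasses according to type. Read a type as the base-$D$ expansion of an integer $z\in\{0,\dots,K-1\}$. If the class has label $L$, give the subclass the label
\[
L+(K-1-z)\,g .
\]
The added term is less than $M_j$, so all these labels are distinct. They are multiples of $M_{j-1}$. We call the resulting weights \emph{refined}.

The layout of a subclass of type $(q_a)_a$ is obtained by replacing each track $a$ by $q_a$ new tracks. The $i$-th of them assigns to $f$ the $i$-th block of $J_a(f)$, from the left, that contains a letter of $f$. Its budget is $s_a$ if $q_a=1$, and $s_a-1$ if $q_a\ge2$. The budgets are positive, since $s_a=1$ implies $q_a\le1$.

Condition (L1) holds with width $B_{j-1}$ by the choice of the cuts. Condition (L3) holds since $q_a<D$. Condition (L2) is inherited if $q_a=1$. Suppose that $q_a\ge2$, and that two symbols have the same $i$-th block. If $i>1$, both have a letter in the old window to the left of this block. If $i=1$, both have one to its right. These letters remain as long as both symbols are live. So any alternation of the two symbols in the block, at any later time, extends to a longer one in the old window, and (L2) follows. (This is a dynamic use of the decomposition into local and global symbols from~\cite{HartSharir,SA}.)

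In each phase, the player applies the induction hypothesis to the refined configuration formed just before it.

\mn\emph{The weight of the active symbols.}
Let $\Psi_i$ be the total refined weight at checkpoint $i$. Then $\Psi_0\le\theta^{Kg}W$. Consider a symbol $f$ that is active at checkpoint $i+1$. Its refined weight has not increased since checkpoint $i$, and there are two cases.
\begin{itemize}
\item The symbol $f$ is still intact for the refined layout of checkpoint $i$. By induction, such symbols contribute at most $2^{-g}\Psi_i$ to $\Psi_{i+1}$.
\item The symbol $f$ is not intact for that layout. As it is intact for the original layout, it has gained a letter in a block of one of its windows in which it had none. So some coordinate of its type has increased, and its label has dropped by at least $g$. Such symbols contribute at most $\theta^{-g}\Psi_i\le 2^{-g}\Psi_i$.
\end{itemize}
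Hence $\Psi_{i+1}\le2^{1-g}\Psi_i$. Since $g\ge g_0\ge\gamma+1$, we have
\[
k(g-1)=g^2+(\gamma-1)g-\gamma\ \ge\ g^2+Kg\log\theta+1 .
\]
Therefore $\Psi_k\le2^{-g^2-1}W$. The original weight of an active symbol is at most its refined weight, so the same bound holds for the original weight of the symbols that are active at the end.

\mn\emph{The weight of the scattered symbols.}
Consider a window that its track assigns to $N\le B_j$ symbols. By~\eqref{eq:DS}, the total number $m$ of its cuts satisfies
\[
m\le \frac{(k+1)\,c_sN\log(2B_j)}{B_{j-1}}\le N,
\]
where the last inequality holds for large $g_0$. If $m=0$, no symbol is scattered because of this window. Otherwise there are at most $2m$ blocks, and by Lemma~\ref{lem:blocks} at most $4m(\log 4B_j)^{s-1}$ symbols are scattered because of it at the last checkpoint. Summing over the windows and tracks of a class $Q$, the number of its scattered symbols is at most
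\[
4c_sD^s\,(g+\gamma+1)\,(2g^4+2)^s\,4^{-g^2}\,|Q|\ \le\ 2^{-g^2-1}|Q|,
\]
again for large $g_0$. All symbols of a class have the same original weight. So the scattered symbols weigh at most $2^{-g^2-1}W$.

\mn\emph{Conclusion.}
Every intact symbol is active or scattered, so the intact weight at the end is at most $2^{-g_j}W$. We have used $T_j=(g+\gamma)T_{j-1}$ rounds. Thus
\[
\frac{T_j}{g_j}=\Bigl(1+\frac{\gamma}{g_{j-1}}\Bigr)\frac{T_{j-1}}{g_{j-1}} .
\]
As $\sum_j1/g_j$ converges, $T_j=O(g_j)$.
\end{proof}

\subsection{From the game to colorings}

A \emph{column system} on an $n$-element set $V$ is a finite sequence of \emph{columns}, each a list of distinct elements of $V$, together with a partition of the columns into groups called \emph{probes}. The \emph{hyperedge} of a probe consists of all elements listed in its columns.

Let $f\neq g$. In a column that contains at least one of them, their \emph{leader} is the first entry that belongs to $\{f,g\}$. The system is \emph{$u$-stable} if for every pair, the word formed by its leaders in the successive columns has at most $u$ runs.

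A column system defines an adversary for the game on $V$. Reserve disjoint intervals of $\mathbb{R}$ for the columns, in their order. To \emph{write} $f$ in a column means to put a letter $f$ in its interval, unless one is already there. In each round, as long as the hyperedge of some probe contains two live symbols but no edge of $\Gamma$, the adversary treats that probe as follows.
\begin{itemize}
\item[(a)] If some column of the probe lists two live symbols, it takes the first two live symbols $f,g$ of that column, writes both there, and adds the \emph{short} edge $fg$.
\item[(b)] Otherwise, it takes two columns of the probe whose only live symbols are $f$ and $g$, with $f\neq g$. It writes each symbol in its column, and adds the \emph{long} edge $fg$.
\end{itemize}
A live symbol written in a column is one of the first two live symbols of that column. So a column holds at most two letters at any time. Also, a probe creates an edge only when its earlier edges have disappeared, so distinct current edges come from distinct probes.

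\begin{lemma}\label{lem:columns}
Fix positive integers $u$ and $\kappa'$, and consider a $u$-stable column system. Suppose that in every play against its adversary, each set $S$ of live symbols always spans at most $\kappa'\rho(w[S])$ long edges. Then the hypergraph of the system has a unique-maximum coloring with $O(\log n)$ colors.
\end{lemma}

\begin{proof}
We check that the adversary obeys the rules of the $(u+2,\kappa'+1)$-game. Let $f,g$ be live. Suppose that $g$ is written in a column where $f$ is their leader. When this letter was written, $f$ was live and preceded $g$. So the letter was written by rule (a), on creating the edge $fg$. The same holds with the roles exchanged, and the edge $fg$ is created at most once. Thus, after removing at most one letter, $w[\{f,g\}]$ is a subsequence of the word of leaders. It follows that $\rho(w[\{f,g\}])\le u+2$, which is (G1).

The ends of a short edge inside $S$ appear as consecutive letters of $w[S]$. So $S$ spans at most $\rho(w[S])$ short edges, and (G2) follows.

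Let the player use Theorem~\ref{thm:game}, and color each symbol by the number of the round in which it is deleted. Consider the round in which the last live symbols of a non-empty hyperedge are deleted. If there were two or more of them, they would span an edge of $\Gamma$, whereas the deleted set is independent. So the largest color in the hyperedge is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Take as columns all prefixes of $\prec_1$, then all prefixes of $\prec_2$, and so on. Let each column be a probe. In a prefix of $\prec_i$, the leader of a pair is its $\prec_i$-smaller element. So the system is $(t+1)$-stable. There are no long edges, and Lemma~\ref{lem:columns} applies.

For functions, choose one point $(x,y)$ for each hyperedge, and sort the chosen points by $x$. At each such $x$, order the functions by value, breaking ties by a fixed order. The functions with $f(x)\le y$ form a prefix, and each pair changes its relative order at most $2t$ times.
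\end{proof}

\section{CF-coloring of anchored families of curves}\label{sec:curves}

We now turn to the main theorem.

\mn\textbf{Theorem~\ref{thm:main}.}
\emph{For every fixed $t\ge1$, the maximum CF-chromatic number of the intersection graph of a $t$-anchored family of at most $n$ curves is $\Theta(\log n)$.}

\medskip
Throughout this section, constants depend only on $t$. Neighbors and independent sets refer to the intersection graph, and a curve is not its own neighbor.

The lower bound is due to~\cite{KRS}: their circle graphs with CF-chromatic number $\Omega(\log n)$ are represented there by grounded L-shapes, which form a $1$-anchored family. For the upper bound, by Lemma~\ref{lem:normal} we may fix a $t$-anchored family $\famF$ of $n$ curves in normal form. We color it in two stages.

\mn\textbf{Stage 1: Serving all curves outside an independent set.}

\begin{proposition}\label{prop:reduce}
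There are a subfamily $\famA\subseteq\famF$ and a coloring of $\famA$ with $O(\log n)$ colors such that:
\begin{enumerate}
\item every curve that has a neighbor in $\famA$ sees some color exactly once among its neighbors in $\famA$;
\item the curves that have no neighbor in $\famA$ form an independent set.
\end{enumerate}
\end{proposition}

\mn\textbf{Stage 2: Serving an independent set.}

\begin{proposition}\label{prop:disjoint}
Let $\famI\subseteq\famF$ be independent, and let $V$ be the set of all neighbors of its curves. Then the hypergraph on $V$ formed by the neighborhoods of the curves of $\famI$ has a unique-maximum coloring with $O(\log n)$ colors.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:reduce}, and let $\famI$ be the set of curves with no neighbor in $\famA$. The set $V$ of their neighbors is disjoint from $\famA$. Color $V$ by Proposition~\ref{prop:disjoint}, using a new palette, and give one further color to all curves outside $\famA\cup V$. Every curve outside $\famI$ has a uniquely colored neighbor in $\famA$, and every non-isolated curve of $\famI$ has one in $V$.
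\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Take as the ground a finite square grid of mesh $1/2$ that extends over all the curves, translated so that it overlaps none of them along a segment. No curve fits in a cell of the grid, and each meets the grid in $O(R)$ points. Any two of the curves share a bounded number of points. So Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Reduction to pairwise disjoint curves}

The next lemma replaces an independent set by two independent sets of at most half its total size, at the price of a constant number of colors. The replacements need not come from the original set.

\begin{lemma}\label{lem:replace}
There is a constant $b$ with the following property. Let $X\subseteq\famF$ be independent, and let $P\subseteq\famF$ be a set of curves each of which has a neighbor in $X$. Then there are a set $Y\subseteq X$, an independent set $Z\subseteq P$, and a coloring of $X\setminus Y$ with $b$ colors, such that:
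\begin{enumerate}
\item $|Y|+|Z|\le|X|/2$;
\item if $p\in P$ has no neighbor in $Y\cup Z$, then its neighbors in $X$ have distinct colors.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
We maintain a pair of disjoint independent sets, starting with a maximal independent set and the empty set. In each round, let $X$ be a larger set of the pair and $X'$ the other one. Let $P$ consist of the curves with a neighbor in $X$ and no neighbor in $X'$. Apply Lemma~\ref{lem:replace}, color $X\setminus Y$ with $b$ new colors, and replace the pair by $Y$ and $X'\cup Z$. These two sets are again disjoint and independent. Their total size is at most $|X|/2+|X'|\le\frac34(|X|+|X'|)$, so after $O(\log n)$ rounds both sets are empty.

Let $\famA$ consist of all curves that ever belonged to a set of the pair. A curve may leave the pair and return later, in which case it keeps only its last color. A curve with no neighbor in $\famA$ belongs to the initial maximal independent set, which proves the second assertion.

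Suppose that $p$ has a neighbor in $\famA$. Consider the last round that begins with a neighbor of $p$ in $X\cup X'$. Then $p$ has no neighbor in $Y\cup X'\cup Z$. So $p\in P$, and its neighbors in $X$ receive distinct colors in this round. They never return to the pair, and these colors are used in no other round. This proves the first assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
We may assume $X\neq\emptyset$. Note that $P\cap X=\emptyset$. Put $r=40t$.

Consider a part of a curve of $P$. Its \emph{stops} are its feet and the points where it meets curves of $X$. Each stop has a \emph{position} on $\ell$. The position of a foot is the foot itself. Any other stop lies on a unique part of a curve of $X$, and its position is the base of that part. A \emph{link} is the subarc between two consecutive stops, and its positions are those of its two ends.

\begin{claim}\label{cl:interlace}
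Suppose that distinct curves $p,q\in P$ have links in the same half-plane whose positions interlace. Then $p$ meets $q$, or $p$ meets a curve of $X$ that contains an end of the link of $q$.
\end{claim}

\begin{proof}
Add to each link the parts of curves of $X$ that contain its ends. We obtain two path-connected sets that contain interlacing pairs, so they share a point $z$. If $z$ lies on the link of $p$, we are done. Otherwise $z$ lies on a curve $x\in X$ that meets $p$. The link of $q$ meets curves of $X$ only at its ends, and the curves of $X$ are pairwise disjoint. So $x$ contains an end of that link.
\end{proof}

\mn\textbf{Step 1: Blocking the links that join distant positions.}
Regard $\ell\cup\{\infty\}$ as a circle. Take two auxiliary discs bounded by this circle, one for each half-plane. We shall draw non-crossing chords in them, which divide them into \emph{faces}. We also \emph{mark} points of the circle. Initially there are no chords, $Y=Z=\emptyset$, and the marked points are the $N\le t|X|$ points where curves of $X$ cross $\ell$. For two points on the boundary of a face, count the marked points in each of the two open arcs of that boundary between them. Their \emph{gap} is the smaller count, or $0$ if the points coincide.

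Call a curve of $P$ \emph{free} if it has no neighbor in the current set $Y\cup Z$. We maintain the following properties:
\begin{itemize}
\item every curve of $Z$ has a neighbor in $Y$;
\item every chord joins the positions of a link of a curve of $Z$ in the corresponding half-plane, and the curves of $X$ containing ends of this link belong to $Y$.
\end{itemize}
Thus the endpoints of chords lie on curves of $Y\cup Z$. A position of a free curve lies on that curve or on one of its neighbors, and none of these is in $Y\cup Z$. So it is not an endpoint of a chord. By Claim~\ref{cl:interlace}, no link of a free curve interlaces a chord of its disc. Consequently, all positions of a part of a free curve lie on the boundary of a single face.

As long as some free curve $q$ has a link whose positions have gap at least $r$ in their face, we do the following. Draw the chord between these positions and mark both of them. Add $q$ to $Z$. Add to $Y$ the curves of $X$ that contain ends of the link, and also one neighbor of $q$ in $X$. This preserves the two properties. Since $q$ was free, $Z$ stays independent.

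After $k$ such steps there are at most $N+2k$ marked points. The number of incidences between marked points and faces of the two discs is therefore at most $2(N+2k)+2k=2N+6k$. Every face created by a chord has at least $r$ marked points, and there are at least $k$ such faces. Hence $rk\le2N+6k$. So the process stops after $k\le4N/r$ steps, with at most $4N$ incidences.

\mn\textbf{Step 2: Adding walls.}
For each face with at least $r^2$ marked points, divide these points, in cyclic order, into groups of between $r^2$ and $2r^2$ consecutive points. The first $r$ points of each group form a \emph{wall}. Add to $Y$ all curves of $X$ that pass through a point of a wall. This adds at most $4N/r$ curves and completes the construction of $Y$ and $Z$. We have
\[
|Y|+|Z|\le 4k+\frac{4N}{r}\le\frac{20N}{r}\le\frac{|X|}{2}.
\]
From now on, ``free'' refers to the final sets $Y$ and $Z$. Every marked point lies on a curve of $X\cup Z$, so every point of a wall lies on a curve of $Y\cup Z$. In particular, it is not a position of a free curve.

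\begin{claim}\label{cl:gap}
Any two positions of one part of a free curve have gap at most $3r^2$.
\end{claim}

\begin{proof}
We may assume that their face has more than $3r^2$ marked points. By Step~1, the positions of each link of the part are joined by an arc of the boundary with fewer than $r$ marked points in its interior. Every stop other than the first and the last lies on a curve of $X$. Its position is therefore a marked point outside the walls. An arc between two such points that meets a wall contains the whole wall, so the arcs of the links between these stops avoid the walls. Together with the positions of these stops they form a connected set, which has at most $2r^2$ marked points. The arcs of the first and last links add at most $2r$ more.
\end{proof}

\mn\textbf{Step 3: Coloring.}
The marked points, and the open arcs of the circle between consecutive marked points, are called \emph{cells}. Two cells, possibly equal, are \emph{close} if some part of a free curve has a position in each of them. A cell containing such a position lies on exactly one face in each disc. By Claim~\ref{cl:gap}, it is close to at most $2(12r^2+5)\le26r^2$ cells.

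Suppose that $x,x'\in X\setminus Y$ have a common free neighbor $p$. The curve $p$ has at most $t+1$ parts, and consecutive parts share a foot. So a point of $x'\cap\ell$ can be reached from one of the at most $t$ points of $x\cap\ell$ by $t+1$ moves between close cells. Hence each $x$ shares a free neighbor with at most $t(26r^2)^{t+1}$ curves of $X\setminus Y$. A greedy coloring with $b=t(26r^2)^{t+1}+1$ colors gives different colors to all such pairs.
\end{proof}

\subsection{Coloring with respect to pairwise disjoint curves}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Since $\famI$ is independent, $V\cap\famI=\emptyset$. We define a column system on $V$. Each part of a curve of $\famI$ gives a column. It lists the curves of $V$ that meet the part, in the order in which they are first met when the part is traversed from its base. Ties are broken by a fixed order on $V$. We put first the columns of the upper parts, sorted by base, and then those of the lower parts, sorted by base. The columns of one curve of $\famI$ form a probe, whose hyperedge is the neighborhood of that curve. By Lemma~\ref{lem:columns}, it suffices to prove the following two claims.

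\begin{claim}
The column system is $(10t+4)$-stable.
\end{claim}

\begin{proof}
Fix distinct $f,g\in V$. Divide $(f\cup g)\setminus\ell$ into \emph{pieces}: the points of $f\cap g$, the components of $f\setminus(g\cup\ell)$, and the components of $g\setminus(f\cup\ell)$. There are at most $t+2(2t+1)=5t+2$ pieces. They are pairwise disjoint and path-connected, and each lies in one half-plane.

Consider the upper parts of curves of $\famI$ that meet $f\cup g$, and follow each from its base until it first does so. The resulting arcs are pairwise disjoint. List the pieces in which they end, in the order of the bases. Suppose that this list contains an alternation $e,e',e,e'$. Then $e$ with the first and third arcs, and $e'$ with the second and fourth arcs, are disjoint path-connected sets containing interlacing pairs. This is impossible.

A word on $k\ge1$ symbols with no alternation of length four has at most $2k-1$ runs~\cite{SA}. So the lists for the two half-planes have at most $10t+4$ runs together. Finally, the piece in which an arc ends determines the leader of $f,g$ in its column.
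\end{proof}

\begin{claim}
At any time, every set $S$ of live symbols spans $O(\rho(w[S]))$ long edges.
\end{claim}

\begin{proof}
Put $R=\rho(w[S])$. Both ends of an edge have letters, so we may assume $R\ge1$. Take the bases of the columns in which the runs of $w[S]$ begin. These points and the components of their complement in $\ell$ partition $\ell$ into at most $2R+1$ intervals.

The columns based in any one interval hold letters of at most four symbols of $S$. Indeed, a single point is the base of at most two columns, each holding at most two letters. For an open interval, the upper columns based in it are consecutive and no run begins in them, so they hold at most one symbol of $S$. The same is true of the lower columns.

Each long edge inside $S$ was created by a curve of $\famI$, using two of its columns. Take the subarc of this curve between the bases of these columns; it may be a single point. Distinct edges come from distinct curves, so these subarcs are pairwise disjoint. By Lemma~\ref{lem:planar}, they join at most $(3\cdot2^t+1)(2R+1)$ pairs of intervals, where we allow the two intervals to coincide. Each such pair accounts for at most $16$ edges.
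\end{proof}

This proves Proposition~\ref{prop:disjoint}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} is a conflict-free counterpart of the theorem of Rok and Walczak~\cite{RW}, and its proof shows where the additional hypothesis enters. Proposition~\ref{prop:reduce} uses only that any two curves share finitely many points. So for curves in normal form that cross a line a bounded number of times, the only possible obstruction to a logarithmic bound comes from the neighborhoods of pairwise disjoint curves. The interval filaments of~\cite{KRS} are an obstruction of exactly this kind, and bounding the number of pairwise intersections removes it.

The constant in Theorem~\ref{thm:main} grows very quickly with $t$, mainly because of the number of types in Proposition~\ref{prop:thin}. We have not tried to optimize it. It would be interesting to know whether a bound of the form $t^{O(1)}\log n$ holds.

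Theorem~\ref{thm:orders} shows that the factor $\beta(n)$ in the general bound $O(\beta(n)\log n)$ can sometimes be removed even though the union complexity is superlinear. Our argument uses the linear order of the columns. We do not know whether the factor can also be removed for other families with slightly superlinear union complexity, such as fat triangles.

\end{document}
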